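\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Cl}[Thm]{Claim}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\K}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}

\title{Moment ideals of local Diracs by a rank count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the quadrics of Grosdos Koutsoumpelias and Wageringel generate the moment ideal of first order local Dirac mixtures, that is, the ideal of the tangent variety of the rational normal curve of degree $d$. We show that $2d-2$ monomials generate the quotient by these quadrics as a module over a polynomial ring in three linear forms. We then see that they are independent, because one explicit rational function has degree $2d-2$. The argument is self-contained and covers all $d\ge5$. It also yields the Hilbert series and the Cohen--Macaulay property.
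\end{abstract}

\maketitle

\section{Introduction}

When the moments of a family of distributions are polynomial in its parameters, they sweep out an algebraic variety, and one can ask for the equations of that variety. For Dirac measures on the line, the variety is the rational normal curve. A first order local mixture perturbs a Dirac measure by a multiple of its derivative. Its moments are
\[
  m_i=\xi^i+i\alpha\xi^{i-1},
\]
and $[m_0:\cdots:m_d]$ ranges over a dense part of the tangent variety of that curve. The main theorem of Grosdos Koutsoumpelias and Wageringel \cite[Theorem~3.1]{GW18} lists $\binom{d-2}{2}$ quadratic trinomials that generate the ideal of this surface for $d\ge6$.

The same surface has a long history in algebraic geometry, owing to its role in Green's conjecture; see \cite{EL20} for a survey. Eisenbud \cite[Section~3]{Eis92} gave an equivalent set of generators by means of multilinear algebra and representation theory. Generation by quadrics for $d\ge5$ is also a case of a theorem of Weyman on binary forms, recalled in \cite{Mas12}, and of the work of Oeding and Raicu on Segre--Veronese varieties \cite{OR14}. It follows as well from the results on higher syzygies in \cite{AFPRW19} and \cite{Par22}, which rest on sheaf cohomology. The proof in \cite{GW18} is combinatorial. It produces cubic and quartic initial monomials from S-pairs, decomposes the resulting monomial ideal, computes two weighted Hilbert series and then homogenizes a Gr\"obner basis.

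In this note we replace these tools by a comparison of two numbers. Modulo the quadrics and three linear forms, the polynomial ring has dimension at most $2d-2$. Over the same three linear forms, the function field of the cone over the surface has degree $2d-2$. These two facts force the quadrics to generate the ideal. Beyond basic field theory, the only result we use is Gauss's lemma.

The principle of comparing a length with a degree is classical. Its closest use that we know of is by Eisenbud and Schreyer \cite[Lemma~3.4 and proof of Theorem~3.2]{ES18}, who treat K3 carpets and unions of scrolls. They reduce a quadratic initial ideal by three linear forms of the same shape as ours and reach the same Hilbert function. The value $2d-2$ for the degree of the tangent variety is classical too \cite[Section~2]{EL20}. Our contribution is the direct reduction of the quadrics of \cite{GW18}, with no monomial order, which comes down to evaluating a cubic monomial in two ways.

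Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:ideal} contains the proof. In Section~\ref{sec:consequences} we read off the Hilbert series and recover Eisenbud's generators.

\section{Preliminaries}\label{sec:prelim}

\subsection{Moments}

Let $\K$ be an algebraically closed field of characteristic $0$, let $d\ge3$, and put $S=\K[M_0,\dots,M_d]$. The moment variety $\mathcal X_d\subseteq\PP^d$ is the closure of the set of points $[m_0:\cdots:m_d]$ with $\xi,\alpha\in\K$. Its homogeneous ideal is denoted by $I_d$.

On the dense set $\xi\neq0$ we have $m_i=(1+i\alpha/\xi)\,\xi^i$. Allowing a common scalar factor, we see that a form lies in $I_d$ exactly when it lies in the kernel of
\[
  \varphi\colon S\longrightarrow\K[U,V,X],\qquad M_i\longmapsto (U+iV)X^i .
\]
This map is graded for $\deg U=\deg V=1$ and $\deg X=0$, so its kernel is homogeneous and $I_d=\ker\varphi$. On quadratic monomials,
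\begin{equation}\label{eq:product}
  \varphi(M_iM_j)=\bigl(U^2+(i+j)UV+ijV^2\bigr)X^{i+j}.
\end{equation}

\subsection{Divided differences}

For a fixed sum $i+j$, the right side of \eqref{eq:product} is an affine function of the product $ij$. Since $ij-(i-1)(j+1)=j-i+1$, its slope is measured by
\begin{equation}\label{eq:D}
  D_{i,j}=\frac{M_iM_j-M_{i-1}M_{j+1}}{j-i+1},\qquad 1\le i\le j\le d-1,
\end{equation}
and we have
\begin{equation}\label{eq:phiD}
  \varphi(D_{i,j})=V^2X^{i+j}.
\end{equation}
The quadrics of \cite{GW18} are
\[
  f_{i,j}=(j-i+3)M_iM_j-2(j-i+2)M_{i-1}M_{j+1}+(j-i+1)M_{i-2}M_{j+2}
\]
for $2\le i\le j\le d-2$. They say that consecutive slopes agree:
\begin{equation}\label{eq:f}
  f_{i,j}=(j-i+1)(j-i+3)\,(D_{i,j}-D_{i-1,j+1}).
\end{equation}
Let $J_d$ be the ideal they generate. By \eqref{eq:phiD} and \eqref{eq:f}, we have $J_d\subseteq I_d$.

\section{The first order moment ideal}\label{sec:ideal}

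We now prove the reverse inclusion. The following is \cite[Theorem~3.1]{GW18}, where it is stated for $d\ge6$.

\begin{Thm}\label{thm:main}
If $d\ge5$, then the $\binom{d-2}{2}$ quadrics $f_{i,j}$ generate the homogeneous ideal of $\mathcal X_d$, that is, $J_d=I_d$.
\end{Thm}

The plan is to regard $S/J_d$ as a module over the polynomial subring
\[
  P=\K[M_0,\,M_d,\,M_1-M_{d-1}]\subseteq S,
\]
and to find generators whose images under $\varphi$ are independent. The generators come from the graded ring
\[
  Q=S\big/\bigl(J_d+\langle M_0,\,M_d,\,M_1-M_{d-1}\rangle\bigr).
\]
Write $y_i$ for the class of $M_i$ in $Q$, and set $y=y_1=y_{d-1}$. Products in $Q$ obey a simple rule.

\begin{Lem}\label{lem:rule}
There are elements $q_2,\dots,q_{2d-2}\in Q$ such that, for $1\le i,j\le d-1$,
\[
  y_iy_j=
  \begin{cases}
    ij\,q_{i+j} & \text{if } i+j\le d,\\
    (d-i)(d-j)\,q_{i+j} & \text{if } i+j\ge d.
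  \end{cases}
\]
\end{Lem}

\begin{proof}
Assume $i\le j$. By \eqref{eq:f}, the class of $D_{i,j}$ in $Q$ depends only on $w=i+j$. Call it $q_w$. Then \eqref{eq:D} reads
\[
  y_iy_j-ij\,q_w=y_{i-1}y_{j+1}-(i-1)(j+1)\,q_w .
\]
Repeat this step until one index reaches $0$ or $d$, and use $y_0=y_d=0$. For $w\le d$ we stop at the pair $(0,w)$, where the right side is $0$. For $w\ge d$ we stop at $(w-d,d)$, where it is $-d(w-d)q_w$, and $ij-d(w-d)=(d-i)(d-j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F=\K(U,V,X)$, and let $L\subseteq F$ be the fraction field of $\varphi(P)$. We use two claims, which are proved below.

\begin{Cl}\label{cl:span}
The $\K$-vector space $Q$ is spanned by the classes of the $2d-2$ monomials
\[
  1,\qquad M_1,\dots,M_{d-2},\qquad M_1M_1,\dots,M_1M_{d-2},\qquad M_1^3 .
\]
\end{Cl}

\begin{Cl}\label{cl:degree}
The map $\varphi$ is injective on $P$, the fraction field of $\varphi(S)$ is $F$, and $[F:L]=2d-2$.
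\end{Cl}

Denote the monomials of Claim~\ref{cl:span} by $e_1,\dots,e_{2d-2}$. Modulo $J_d$, every form is a $\K$-linear combination of the $e_k$ plus multiples of $M_0$, $M_d$ and $M_1-M_{d-1}$ by forms of lower degree. Induction on the degree gives
\begin{equation}\label{eq:generate}
  S=J_d+Pe_1+\dots+Pe_{2d-2}.
\end{equation}
As $\varphi(J_d)=0$, the $L$-span of the $\varphi(e_k)$ is the subring of $F$ generated by $L$ and $\varphi(S)$. This subring is a field, since $F$ is finite over $L$. By Claim~\ref{cl:degree} it is all of $F$. So the $2d-2$ elements $\varphi(e_k)$ span an $L$-vector space of dimension $2d-2$, and they are linearly independent over $L$.

Now let $f\in I_d$, and write $f\equiv\sum_k p_ke_k \pmod{J_d}$ with $p_k\in P$. Applying $\varphi$ gives $\sum_k\varphi(p_k)\varphi(e_k)=0$. Hence all $\varphi(p_k)$ vanish, and so do all $p_k$. Thus $f\in J_d$.
\end{proof}

It remains to prove the two claims.

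\begin{proof}[Proof of Claim~\ref{cl:span}]
Let $Q_n$ denote the part of $Q$ of degree $n$. The space $Q_1$ is spanned by $y_1,\dots,y_{d-2}$. By Lemma~\ref{lem:rule}, a product $y_iy_j$ with $1\le i,j\le d-1$ is a scalar multiple of $y_1y_{i+j-1}$ if $i+j\le d$, and of $y_{d-1}y_{i+j-d+1}$ if $i+j\ge d$. Thus $Q_2=yQ_1$, and therefore
\begin{equation}\label{eq:powers}
  Q_n=y^{n-1}Q_1\qquad\text{for all } n\ge1 .
\end{equation}
The lemma also gives
\begin{equation}\label{eq:middle}
  y^2=y_1y_{d-1}=(d-1)\,q_d,\qquad y_2y_{d-2}=2(d-2)\,q_d .
\end{equation}

For $2\le i\le d-3$, we evaluate $y_1y_{i+1}y_{d-2}$ in two ways, by Lemma~\ref{lem:rule} and \eqref{eq:middle}:
\begin{align*}
  (y_1y_{i+1})\,y_{d-2}
    &=\frac{i+1}{2i}\,(y_2y_i)\,y_{d-2}
     =\frac{(i+1)(d-2)}{i}\,y_iq_d,\\
  y_1\,(y_{i+1}y_{d-2})
    &=\frac{2(d-i-1)}{d-i}\,y_1\,(y_iy_{d-1})
     =\frac{2(d-i-1)(d-1)}{d-i}\,y_iq_d .
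\end{align*}
The two final coefficients differ by
\begin{equation}\label{eq:difference}
  \frac{d\,(i-1)(d-2-i)}{i(d-i)}\neq0 .
\end{equation}
Hence $y_iq_d=0$, that is, $y^2y_i=0$ for $2\le i\le d-3$. Since $d\ge5$, this range contains $i=2$. The reflection $M_k\mapsto M_{d-k}$ sends $f_{i,j}$ to $f_{d-j,d-i}$, so it induces an automorphism of $Q$ that fixes $y$. It turns $y^2y_2=0$ into $y^2y_{d-2}=0$.

By \eqref{eq:powers}, we conclude that $Q_3$ is spanned by $y^3$ and $Q_4$ by $y^4$. Finally, \eqref{eq:middle} shows that $y^4$ is a scalar multiple of $y^2y_2y_{d-2}=0$. So $Q_n=0$ for $n\ge4$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:degree}]
Put $a=\varphi(M_0)=U$ and $b=\varphi(M_d)=(U+dV)X^d$. Solving for $U$ and $V$ shows that $F=\K(a,b,X)$, so $a,b,X$ are algebraically independent. By \eqref{eq:phiD} we have $X=\varphi(D_{1,2})/\varphi(D_{1,1})$. Therefore $F$ is the fraction field of $\varphi(S)$.

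In the new coordinates, $\varphi(M_i)=\frac1d\bigl((d-i)\,aX^i+i\,bX^{i-d}\bigr)$. Hence
\[
  c:=\varphi(M_1-M_{d-1})
   =\frac{b-(d-1)\,bX^{d-2}+(d-1)\,aX^{d}-aX^{2d-2}}{d\,X^{d-1}} .
\]
Let $K=\K(a,b)$, and let $g,h\in K[X]$ be the numerator and the denominator. They are coprime because $g(0)=b\ne0$. In particular $c\notin K$, so $c$ is transcendental over $K$. Thus $a,b,c$ are algebraically independent, which means that $\varphi$ is injective on $P$.

The element $X$ generates $F$ over $L=K(c)$, and it is a root of the polynomial $g(T)-c\,h(T)$, of degree $2d-2$ in $T$. This polynomial is linear in $c$ with coprime coefficients, so it is irreducible in $K[c,T]$. By Gauss's lemma it is irreducible in $L[T]$. Hence $[F:L]=2d-2$.
\end{proof}

\begin{Rem}
The bound $d\ge5$ is sharp. For $d=4$ there is only one quadric $f_{2,2}$, whereas $\mathcal X_4$ has codimension two. This is reflected in \eqref{eq:difference}, which vanishes for $d=4$ and $i=2$.
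\end{Rem}

\begin{Rem}
Every integer that we needed to be invertible is a product of positive integers at most $d$. The same proof therefore gives $J_d=\ker\varphi$ for $d\ge5$ over any field of characteristic greater than $d$.
\end{Rem}

\section{Consequences}\label{sec:consequences}

\subsection{Hilbert series}

The proof exhibits a basis of the coordinate ring. This recovers the Hilbert series found in \cite{Eis92} and the Cohen--Macaulay property, which is due to Schreyer; see \cite[Section~2]{Par22}.

\begin{Prop}
For $d\ge5$, the ring $S/I_d$ is a free $P$-module, with the monomials of Claim~\ref{cl:span} as a basis. In particular, it is Cohen--Macaulay with Hilbert series
\[
  \frac{1+(d-2)t+(d-2)t^2+t^3}{(1-t)^3}.
\]
\end{Prop}

\begin{proof}
The monomials generate by \eqref{eq:generate}, and the proof of Theorem~\ref{thm:main} shows that they are independent over $P$. The numerator records their degrees.
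\end{proof}

\subsection{Third differences}

Eisenbud's form of the theorem, restated in \cite[Theorem~3.2]{GW18}, follows by linear algebra.

\begin{Prop}
For $d\ge5$, the ideal $I_d$ is generated by the quadrics
\[
  \Gamma_{i,j}=\sum_{k=0}^3(-1)^k\binom3k M_{i+k}M_{j+3-k},\qquad 0\le i<j\le d-3 .
\]
\end{Prop}

\begin{proof}
By \eqref{eq:product}, the image $\varphi(M_{i+k}M_{j+3-k})$ is a quadratic polynomial in $k$. Its third difference vanishes, so $\Gamma_{i,j}\in I_d$. In $\Gamma_{i,j}$, the monomial whose indices lie furthest apart is $M_iM_{j+3}$. These monomials are distinct, so the $\binom{d-2}{2}$ quadrics $\Gamma_{i,j}$ are linearly independent. By Theorem~\ref{thm:main}, the ideal $I_d$ is generated by its quadrics, and these form a space of dimension at most $\binom{d-2}{2}$. Hence the $\Gamma_{i,j}$ span that space.
\end{proof}

\begin{thebibliography}{AFPRW19}

\bibitem[AFPRW19]{AFPRW19}
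M.~Aprodu, G.~Farkas, \c{S}.~Papadima, C.~Raicu and J.~Weyman,
\emph{Koszul modules and Green's conjecture},
Invent. Math. \textbf{218} (2019), 657--720. arXiv:1810.11635.

\bibitem[EL20]{EL20}
L.~Ein and R.~Lazarsfeld,
\emph{Tangent developable surfaces and the equations defining algebraic curves},
Bull. Amer. Math. Soc. \textbf{57} (2020), 23--38. arXiv:1906.05429.

\bibitem[Eis92]{Eis92}
D.~Eisenbud,
\emph{Green's conjecture: an orientation for algebraists},
in: Free resolutions in commutative algebra and algebraic geometry (Sundance 1990),
Jones and Bartlett, 1992, 51--78.

\bibitem[ES18]{ES18}
D.~Eisenbud and F.-O.~Schreyer,
\emph{Equations and syzygies of K3 carpets and unions of scrolls},
2018. arXiv:1804.08011.

\bibitem[GW18]{GW18}
A.~Grosdos Koutsoumpelias and M.~Wageringel,
\emph{Moment ideals of local Dirac mixtures},
2018. arXiv:1809.09934.

\bibitem[Mas12]{Mas12}
C.~Massri,
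\emph{Irreducibility of quadratic hulls of osculating varieties of closed orbits},
arXiv:1202.5531.

\bibitem[OR14]{OR14}
L.~Oeding and C.~Raicu,
\emph{Tangential varieties of Segre--Veronese varieties},
Collect. Math. \textbf{65} (2014), 303--330. arXiv:1111.6202.

\bibitem[Par22]{Par22}
J.~Park,
\emph{Syzygies of tangent developable surfaces and K3 carpets via secant varieties},
2022. arXiv:2212.07584.

\end{thebibliography}

\end{document}
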